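\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\vbl}{\operatorname{vbl}}
\newcommand{\occ}{\operatorname{occ}}
\newcommand{\last}{\operatorname{last}}

\begin{document}

\title{A constructive Local Lemma for satisfiability\\ with the optimal second-order term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a $k$-CNF formula in which every clause shares variables with at most $d$ clauses, itself included. Moser \cite{Mos08} showed how to satisfy such a formula in expected polynomial time for $d=2^{k-5}$. Moser and Tardos \cite{MT10} reached $d=2^k/e$, and the cluster expansion criterion \cite{BFPS11,Peg14} gains a further factor of about $1+\frac1{2k}$. Gebauer, Szab\'o and Tardos \cite{GST16} found unsatisfiable formulas with $d=(1+\mathcal O(k^{-1/2}))2^k/e$. We improve both bounds so that their second-order terms agree. For all $k\ge3$ we give a randomized algorithm that handles $d=(1+\frac1{k+1})2^k/e$ in expected polynomial time, and we derandomize it for fixed $k$. We then construct unsatisfiable formulas with $d=(1+\frac{1+o(1)}k)2^k/e$.
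\end{abstract}

\section{Introduction}

Our notation follows \cite{Mos08}. A \emph{$k$-CNF formula} $F$ is a finite set of \emph{clauses}, each consisting of exactly $k$ literals over distinct variables. We write $\vbl(C)$ for the variables of a clause $C$ and $\bar L$ for the complement of a literal $L$. An assignment \emph{violates} $C$ if it makes all literals of $C$ false. The \emph{inclusive neighbourhood} of $C\in F$ is
\[
\Gamma^+(C):=\{D\in F \mid \vbl(C)\cap\vbl(D)\ne\emptyset\}.
\]
Two clauses \emph{conflict} if one contains a literal and the other its complement. As in \cite{GMSW09}, let $l(k)$ be the largest integer such that every $k$-CNF formula with $|\Gamma^+(C)|\le l(k)+1$ for all $C$ is satisfiable.

The Local Lemma of Erd\H os and Lov\'asz \cite{EL75} implies that $l(k)$ has order $2^k$. After a line of work begun by Beck \cite{Bec91} and Alon \cite{Alo91}, Moser was the first to attain this order by an algorithm.

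\begin{theorem}\label{moser}
{\bf\cite{Mos08}}
A $k$-CNF formula with $|\Gamma^+(C)|\le2^{k-5}$ for all $C$ can be satisfied in expected polynomial time and, for fixed $k$, in deterministic polynomial time.
\end{theorem}

Moser and Tardos \cite{MT10} raised the bound to $2^k/e$. Their algorithm was later shown to converge under Shearer's condition \cite{She85,KS11}, and in some situations beyond it \cite{Har16,HLS23}. Asymptotically, the best bound on neighbourhood sizes that we know how to obtain from the literature comes from the criterion of Bissacot, Fern\'andez, Procacci and Scoppola \cite{BFPS11}, which Pegden \cite{Peg14} made constructive. It suffices to have $\mu>0$ with $2^{-k}\sum_I\mu^{|I|}\le\mu$ for all $C$, where $I$ ranges over the sets of pairwise variable-disjoint clauses in $\Gamma^+(C)$. If $|\Gamma^+(C)|\le d$, the sum is at most $(1+d\mu/k)^k$, so one may take
\begin{equation}\label{cluster}
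d\le 2^k\Big(1-\frac1k\Big)^{k-1}=\frac{2^k}e\Big(1+\frac1{2k}+\mathcal O(k^{-2})\Big).
\end{equation}
The constant $1/e$ cannot be raised, since Gebauer, Szab\'o and Tardos \cite{GST16} proved that $l(k)\le(1+\mathcal O(k^{-1/2}))2^k/e$. These results leave even the order of magnitude of $l(k)-2^k/e$ open. We determine this difference asymptotically and attain it constructively. The following is our main theorem.

\begin{theorem}\label{mainrnd}
Let $k\ge3$ and let $F$ be a $k$-CNF formula such that
\begin{equation}\label{hyp}
|\Gamma^+(C)|\le\frac{2^k}e\Big(1+\frac1{k+1}\Big)\qquad\mbox{for all }C\in F.
\end{equation}
Then $F$ is satisfiable, and a randomized algorithm finds a satisfying assignment in expected time polynomial in $k$ and $|F|$.
\end{theorem}

For $k=20$, the admissible sizes are $32\,768$ in Theorem~\ref{moser}, $385\,749$ in \cite{MT10}, $395\,683$ in \eqref{cluster} and $404\,118$ in \eqref{hyp}. The deterministic half of Theorem~\ref{moser} extends equally far.

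\begin{theorem}\label{maindet}
For each fixed $k\ge3$, a deterministic algorithm satisfies every $k$-CNF formula $F$ obeying \eqref{hyp} in time polynomial in $|F|$.
\end{theorem}

Neither theorem can be improved by more than $o(2^k/k)$, whatever running time is allowed.

\begin{theorem}\label{mainopt}
For every $\varepsilon>0$ and all sufficiently large $k$, there is an unsatisfiable $k$-CNF formula with $|\Gamma^+(C)|\le\frac{2^k}e(1+\frac{1+\varepsilon}k)$ for all $C$. Together with Theorem~\ref{mainrnd}, this gives
\[
l(k)=\frac{2^k}e\Big(1+\frac{1+o(1)}k\Big).
\]
\end{theorem}

Several of our tools are borrowed. The algorithm is that of \cite{MT10}, run with biased coins. Tables of assignments and the scheme for derandomization come from \cite{Mos08,MT10,CGH13}. That only conflicts matter is the idea of the Lopsided Local Lemma \cite{ES91}, in the algorithmic form of \cite{MT10}. Our witnesses are words over a partially commuting alphabet \cite{CF69}, like the stable set sequences of \cite{KS11}, and we count them by the usual deletion of one clause at a time \cite{She85,SS05}. Biasing a variable against its more frequent literal was used for formulas with few occurrences per variable in \cite{GST16}, following \cite{BKS03}. The new ingredients are a bias suited to neighbourhood sizes and an induction that deletes clauses in random order while keeping account of missing neighbours.

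Theorem~\ref{mainopt} uses the tree formulas of Gebauer \cite{Geb12}. As in \cite{GST16}, we grow the tree from the root and complete it by Kraft's inequality, and our potential is of the kind used for tenure games \cite{Doe04}. The cells from which the tree is built and the method of balancing them are new. All proofs are self-contained.

\section{A randomized algorithm based on biased corrections}

Until the end of Section~\ref{secdet}, $F$ is a formula with $m\ge1$ clauses that obeys \eqref{hyp}, and $d:=\max_C|\Gamma^+(C)|$. Let $\occ(L)$ be the number of clauses containing the literal $L$, and let $\deg(x):=\occ(x)+\occ(\bar x)$. Put $\rho:=(1+1/k)^2\le16/9$. For a literal $L$ over the variable $x$, define
\[
g_x:=\max\Big\{0,\ \frac{2\rho d}{2d+\deg(x)}-1\Big\},\qquad
h(L):=\frac{g_x\occ(\bar L)}d,
\]
\[
q(L):=\frac12+\frac{h(\bar L)-h(L)}4.
\]
Then $q(L)+q(\bar L)=1$. To \emph{sample} $x$ means to give it a fresh random value that makes $L$ false with probability $q(L)$. The analysis will charge a factor $e^{h(L)}$ to each occurrence of $L$, and the bias spreads these charges evenly over the two literals of $x$.

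\begin{lemma}\label{bias}
Every literal satisfies $|q(L)-\frac12|\le\frac1{2k^2}$ and $q(L)e^{h(L)}\le\frac12e^{1/k^2}$.
\end{lemma}

\begin{proof}
Let $u:=1+\deg(x)/(2d)$. The sum $h(L)+h(\bar L)$ is either zero or equal to
\[
2(u-1)(\rho/u-1)=2(\rho+1-u-\rho/u)\le2(\sqrt\rho-1)^2=2/k^2.
\]
This gives the first claim. The second follows from $q(L)\le\frac12e^{(h(\bar L)-h(L))/2}$.
\end{proof}

\begin{center}
\begin{minipage}{0.75\textwidth}
\hrule\medskip
\textbf{function} solve\_biased$(F)$\\
\hspace*{1.5em}compute $q(L)$ for all literals and sample all variables;\\
\hspace*{1.5em}\textbf{while} some clause is violated \textbf{do}\\
\hspace*{3em}$C\leftarrow$ the first violated clause;\\
\hspace*{3em}sample all variables of $C$ again;\\
\hspace*{1.5em}\textbf{return} the current assignment;
\medskip\hrule\medskip
\centering\emph{Algorithm 2.1: corrections with biased coins}
\end{minipage}
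\end{center}

We call a pass through the loop a \emph{correction} of $C$. The probabilities $q(L)$ are explicit rationals, so a correction takes expected polynomial time. It remains to bound the number of corrections.

\section{Consistency and conflict witnesses}

Imagine that all samples are drawn beforehand and stored in a \emph{table} $\mathcal A$. The entries $\mathcal A(x,0),\mathcal A(x,1),\dots$ are the successive values of $x$. A word $C_1\cdots C_n$ of clauses is \emph{consistent} with $\mathcal A$ if, for every $i$ and every literal $L\in C_i$ over a variable $x$, the entry
\[
\mathcal A\big(x,\ |\{j<i\mid x\in\vbl(C_j)\}|\big)
\]
makes $L$ false. Different pairs $(i,L)$ refer to different entries. With $p(C):=\prod_{L\in C}q(L)$, we therefore have the following.

\begin{observation}\label{prob}
At any time, the clauses corrected so far form a consistent word. A fixed word $C_1\cdots C_n$ is consistent with probability $\prod_ip(C_i)$.
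\end{observation}

A \emph{swap} exchanges two adjacent letters that are distinct and do not conflict. A variable common to two such clauses has the same sign in both, so a swap leaves the conditions on $\mathcal A$ unchanged. A \emph{trace} is an equivalence class of words under swaps. Thus the consistency of a trace $\tau$, its probability $p(\tau)$ and its length $|\tau|$ are well defined. Let $\last(\tau)$ be the set of last letters of the words in $\tau$. We call $\tau$ a \emph{witness for $C$} if $\last(\tau)=\{C\}$.

Order the positions of a word by the transitive closure of the relation ``$i<j$, and $C_i$ and $C_j$ are equal or conflict''. Swaps preserve this labelled partial order, and any downward closed set of positions can be moved to the front by swaps. In particular, $\last(\tau)$ consists of the labels of the maximal positions.

\begin{lemma}\label{split}
For every clause $E$, every trace $\tau$ is a concatenation $\tau_1\tau_2$ in which $\tau_1$ is empty or a witness for $E$, the letter $E$ does not occur in $\tau_2$, and $\last(\tau_2)\subseteq\last(\tau)$. If $\tau$ is consistent, then so is $\tau_1$.
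\end{lemma}

\begin{proof}
If $E$ does not occur, let $\tau_1$ be empty. Otherwise let $\tau_1$ consist of the last occurrence of $E$ and all positions below it, moved to the front. It contains every occurrence of $E$ and has a single maximal position. The remaining positions form an upward closed set, so their maximal elements are maximal in $\tau$. Finally, a prefix of a consistent word is consistent.
\end{proof}

Apply the lemma to the word of all corrections up to and including the $i$-th correction of $C$, and then sum over $i$.

\begin{observation}\label{expect}
If $C$ is corrected at least $i\ge1$ times, then some witness for $C$ with exactly $i$ occurrences of $C$ is consistent. Hence the expected number of corrections is at most $\sum_\tau p(\tau)$, the sum ranging over all witnesses.
\end{observation}

\section{Counting witnesses in random order}

The derandomization will need some slack, so we give each letter an additional factor
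\[
\xi:=\rho\,e^{-1/k}\,\frac{k+1}{k+2}.
\]
With $z=1/k$ we have $\ln\xi=3\ln(1+z)-z-\ln(1+2z)$. This function vanishes at $0$ and has derivative $z(1-2z)/((1+z)(1+2z))$, so $\xi>1$. Condition \eqref{hyp} is equivalent to
\begin{equation}\label{slack}
\xi\,2^{-k}e^{1/k}\le\frac{\rho}{ed}.
\end{equation}

To keep all sums finite, fix an arbitrary bound $\ell$ on the length. For $S\subseteq W\subseteq F$, let $T(S,W)$ be the sum of $\xi^{|\tau|}p(\tau)$ over the traces $\tau$ with letters in $W$, length at most $\ell$ and $\last(\tau)\subseteq S$. The empty trace is included, so $T(\emptyset,W)=1$. We omit the braces around single clauses. Lemma~\ref{split} gives
\begin{equation}\label{rec1}
T(S,W)\le T(E,W)\,T(S\setminus E,\,W\setminus E)\qquad\mbox{for }E\in S.
\end{equation}
Now let $C\in W$, and let $S$ be the set of clauses in $W$ that conflict with $C$. A witness for $C$ over $W$ has the form $\tau'C$ with $\last(\tau')\subseteq S\cup\{C\}$, since any other last letter of $\tau'$ could be swapped with $C$. By \eqref{rec1},
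\begin{equation}\label{rec2}
T(C,W)\le1+R\cdot T(C,W),\qquad\mbox{where }R:=\xi\,p(C)\,T(S,\,W\setminus C).
\end{equation}

The next bound improves whenever a neighbour of $C$ is missing from $W$.

\begin{lemma}\label{count}
For all $C\in W\subseteq F$,
\[
\ln T(C,W)\le B(C,W):=\frac\rho d\,\exp\Big(\frac{|\Gamma^+(C)\cap W|}d-1\Big).
\]
\end{lemma}

\begin{proof}
We use induction on $|W|$. Let $S$ be as above, let $N:=|\Gamma^+(C)\cap W|$, and let $S'$ consist of the clauses of $\Gamma^+(C)\cap W$ outside $S\cup\{C\}$. Thus $|S|+|S'|=N-1$.

Order $F\setminus C$ uniformly at random. For $E\in S$, obtain $W_E$ from $W$ by deleting $C$ and the members of $S$ that precede $E$. Repeated use of \eqref{rec1} and the induction hypothesis show that, for every order,
\begin{equation}\label{sumB}
\ln T(S,\,W\setminus C)\le\sum_{E\in S}B(E,W_E).
\end{equation}
(If $W=\{C\}$, both sides are zero and no hypothesis is needed.)

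For each $E\in S$, fix a literal $L\in C$ with $\bar L\in E$, and let $x$ be its variable. Let $j$ count the clauses of $F\setminus C$ that precede $E$ and in which $x$ occurs. Let $j'$ count the clauses of $S'$ that precede $E$. Then $1+j$ is uniform on $\{1,\dots,\deg(x)-1\}$, and $j'$ has mean $|S'|/2$. The clause $C$ and the clauses counted by $j$ all lie in $\Gamma^+(E)$, and such a clause can belong to $W_E$ only if it lies in $S'$. Hence
\[
|\Gamma^+(E)\cap W_E|\le d-\max\{0,\,1+j-j'\}.
\]
Since $e^{-y}$ is $1$-Lipschitz for $y\ge0$, it follows that
\[
B(E,W_E)\le\frac\rho d\Big(e^{-(1+j)/d}+\frac{j'}d\Big).
\]
The mean of a convex function on $\{1,\dots,n-1\}$ is at most its mean on $[\frac12,n-\frac12]$, which is at most its mean on $[0,n]$. With $c:=\deg(x)/d$, this yields
\[
\mathbb E\,e^{-(1+j)/d}\le\frac{1-e^{-c}}c\le\frac2{2+c}\le\frac{1+g_x}\rho,
\]
where the middle inequality is $\tanh(c/2)\le c/2$. Therefore
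\[
\mathbb E\,B(E,W_E)\le\frac{1+g_x}d+\frac{\rho|S'|}{2d^2}.
\]
Each $L\in C$ was chosen for at most $\occ(\bar L)$ clauses $E$. Moreover $\rho|S|\le2d$. Taking expectations in \eqref{sumB}, we obtain
\[
\ln T(S,\,W\setminus C)\le\frac{|S|}d+\sum_{L\in C}h(L)+\frac{|S'|}d=\frac{N-1}d+\sum_{L\in C}h(L).
\]
Write $B:=B(C,W)$ and note that $B\le2/d$. Lemma~\ref{bias} and \eqref{slack} give
\[
R\le\xi\,2^{-k}e^{1/k}e^{(N-1)/d}\le Be^{-1/d}\le Be^{-B/2}\le1-e^{-B}.
\]
As $T(C,W)$ is finite, \eqref{rec2} implies $T(C,W)\le1/(1-R)\le e^B$.
\end{proof}

Take $W=F$ and let $\ell\to\infty$. Summing over all witnesses for all clauses, we find
\begin{equation}\label{total}
\sum_\tau\xi^{|\tau|}p(\tau)\le m\,(e^{\rho/d}-1)\le5m.
\end{equation}
By Observation~\ref{expect}, Algorithm 2.1 makes at most $5m$ corrections in expectation. Theorem~\ref{mainrnd} follows.

\section{A deterministic version for fixed $k$}\label{secdet}

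We compute a table with which no long witness is consistent. As in \cite{Mos08}, only a bounded range of lengths needs attention.

\begin{lemma}\label{range}
Let $u\ge1$ be an integer. If some witness of length at least $u$ is consistent with $\mathcal A$, then so is one whose length lies in $[u,du]$.
\end{lemma}

\begin{proof}
Let $\tau=\tau'C$ be a shortest consistent witness of length at least $u$. The maximal positions of $\tau'$ carry distinct labels from $\Gamma^+(C)$, so there are at most $d$ of them. Each forms, with the positions below it, a consistent witness that is shorter than $\tau$ and hence shorter than $u$. These witnesses cover $\tau'$, so $|\tau|\le1+d(u-1)$.
\end{proof}

Let $k$ be fixed and choose $u=\mathcal O(\log m)$ with $\xi^u\ge10m$. By Lemma~\ref{bias}, $p(\tau)\ge3^{-k|\tau|}$ for every trace. So \eqref{total} shows that at most $5m\cdot3^{kdu}$ witnesses have length at most $du$, a number polynomial in $m$.

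We can list them by increasing length. Deleting the first letter of a witness of length at least two leaves a witness, so it suffices to prepend each clause to each known witness and test the result. Duplicates are detected by greedily computing the lexicographically least word of each trace.

By \eqref{total}, the expected number of consistent witnesses with length in $[u,du]$ is at most $5m\xi^{-u}\le\frac12$. Their consistency depends only on the entries $\mathcal A(x,i)$ with $i<du$, and each conditional probability of consistency is zero or a product of known rationals. Fix these entries one at a time without increasing the conditional expectation, and set all other entries to zero. By Lemma~\ref{range}, no witness of length at least $u$ is consistent with the resulting table. On this table, Algorithm 2.1 corrects each clause fewer than $u$ times, by Observation~\ref{expect}. This proves Theorem~\ref{maindet}.

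\section{Unsatisfiable formulas from moving tokens}

We turn to Theorem~\ref{mainopt}, and the auxiliary symbols of Sections 2--5 become free for other use.

Take a finite rooted tree in which every inner node $v$ has two children $v0$ and $v1$ and carries a variable of its own. Think of the value of this variable as pointing to one of the children. Suppose that all leaves have depth at least $k$. Give each leaf the clause that is violated exactly when its $k$ nearest proper ancestors all point towards it. The resulting formula is unsatisfiable, because following the pointers from the root leads to a violated clause \cite{Geb12}.

We grow such a tree downwards and represent future clauses by \emph{tokens}. A token is created at an inner node and moves down the tree. It is either discarded on the way or stops at a leaf after exactly $k$ edges. Each leaf will be the stopping place of one token, which stands for its clause. Two tokens \emph{meet} if they visit a common inner node. Thus $|\Gamma^+(C)|$ is at most the number of tokens met by the token of $C$, itself included.

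The design has the following motivation. Tokens are created in groups, and a new group should rarely find many older tokens at its node. We therefore create groups at $1$-children and send them along $0$-edges. A token then meets about $k/2$ groups, and replacing $k$ by $k/2$ in the factor $(1-1/k)^{k-1}$ of \eqref{cluster} gives the bound we are aiming at.

Fix $0<\varepsilon<1$. For an integer $M$, put
\[
t:=\lceil\sqrt M\,\rceil,\qquad b:=\Big\lceil\frac M{2+\varepsilon}\Big\rceil,\qquad
\vartheta:=\frac1{b^2+1}+\Pr\big[\mathrm{Bin}(M-1-t,\tfrac12)<b\big].
\]
By Chernoff's bound, $M\vartheta\to0$ as $M\to\infty$. Fix $M\ge20$ so large that
\begin{equation}\label{choiceM}
M\vartheta\le\varepsilon/16,\qquad 2^t\ge8(b^2+1),\qquad e^22^{1-t}\le1/10.
\end{equation}
For now, let $k=KM$ with $K$ a sufficiently large integer. The constants in $\mathcal O(\cdot)$ and $\Omega(\cdot)$ depend only on $\varepsilon$ and $M$. Let $s$ be the least even integer for which $U:=(b^2+1)s$ satisfies
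\begin{equation}\label{choiceU}
KU\ge\frac{2^k}e\Big(1+\frac{1+\varepsilon}k\Big).
\end{equation}
The two sides differ by $\mathcal O(k)$. In particular $KU\le2^k$, and so $s\le\vartheta U\le\varepsilon2^k/(16k)$. Consequently
\begin{equation}\label{degree}
KU+s\le\frac{2^k}e\Big(1+\frac{1+2\varepsilon}k\Big).
\end{equation}

A \emph{cell} is a complete binary tree of depth $M$ whose nodes are named by bit strings. The strings of length $M$ are its \emph{exits}. We build the tree in layers, attaching a cell to every exit of the previous layer. A node $v$ of a cell creates $n_v$ tokens, and $\sigma(v)$ denotes the sum of $n_u$ over the proper prefixes $u$ of $v$. These tokens receive a string $v^*$ as their \emph{target}. Only two kinds of node create tokens.
\begin{itemize}
\item A node $v$ is \emph{regular} if $t\le|v|\le M-2$, its last bit is $1$, and at most $b$ of its bits in positions $t,\dots,|v|$ are $1$. It creates $n_v:=bs$ tokens with target $v^*:=v$ and sends them all to the exit $v0\cdots0$.
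\item A node $v$ is \emph{final} if $|v|=M-1$. It creates $n_v:=U-\sigma(v)$ tokens with target $v^*:=0^{M-2}1$ and sends half of them to each child. Note that $\sigma(v^*)=0$.
\end{itemize}
A path contains at most $b$ regular nodes, so $n_v$ is a positive multiple of $s$ at every final node. Exactly $U$ tokens are created along each path to an exit. A final node with $b$ regular ancestors has $n_v=s$, whence
\begin{equation}\label{finals}
\sum_{v\text{ final}}2^{-|v|}n_v\le\vartheta U.
\end{equation}

After leaving the cell in which it was created, a token crosses $K-1$ cells. In the next cell it moves to the node named by its target and stops. Since $|v^*|=|v|$, this takes exactly $k$ edges.

At most one token will stop in any cell. If it stops at $w$, then $w$ becomes a leaf: it creates nothing, and its descendants are removed. Every target ends in $1$, so this removal obstructs none of the tokens created at the remaining nodes.

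The first layers will consist of \emph{plain} cells. These have no regular nodes, so each of their final nodes creates $U$ tokens. No token will stop in a plain cell.

\begin{lemma}\label{meet}
Suppose that in every cell, each node $v$ with $|v|\ge t$ is visited by at most $s$ tokens created in earlier cells. Then every token meets at most $KU+s$ tokens.
\end{lemma}

\begin{proof}
Consider a token created at $v$. Any token from an earlier cell that meets it must visit $v$, so there are at most $s$ of these. Of the tokens created in its own cell, it meets at most the $U$ created on the path to its exit. If $v$ is regular, it misses the $\sigma(v)$ tokens created above $v$, because they use only $0$-edges in this cell. In either case it meets at most $U-\sigma(v^*)$ tokens of its own cell. The next $K-1$ cells contribute at most $U$ each, and the last one at most $\sigma(v^*)$.
\end{proof}

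\section{Balancing the tokens}

We still have to route tokens through the cells they cross, so that Lemma~\ref{meet} applies and the tree can be finished.

Call the root or an exit of a cell a \emph{junction}. A token at a junction has \emph{rank} $i\in\{0,\dots,K-1\}$ if it has $i$ more cells to cross before the one in which it stops. If its target is $w$, it has $iM+|w|$ edges to go. Given a parameter $A\in[0,2]$, put $a:=A/(KU)$ and define the \emph{weight} and the \emph{value} of the token as
\[
2^{-iM-|w|}\qquad\mbox{and}\qquad 2^{-iM-|w|}\,e^{a(iU+\sigma(w))},
\]
respectively. The value lies between the weight and $e^2$ times the weight. Let $\Phi_A(z)$ be the total value at a junction $z$. We shall keep $\Phi_A\ge1$ while slowly lowering $A$ to $0$, where value and weight coincide.

Let $\lambda:=\lceil5\log_2(k)/M\rceil$ and $c:=2^M$. A token is \emph{heavy} if its rank is at most $\lambda$, and \emph{light} otherwise. Let $W_i(z)$ be the total weight of rank $i$ at $z$, and let $W(z):=\sum_{i>\lambda}W_i(z)$. We call $z$ \emph{balanced for $A$} if
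\begin{enumerate}
\item[(B1)] $1\le\Phi_A(z)\le2$;
\item[(B2)] $z$ holds at most $2U$ tokens;
\item[(B3)] for $0\le i\le\lambda$, at most $\lceil k^{-1/2}2^{(M-1)i}\rceil$ tokens at $z$ have rank at most $i$;
\item[(B4)] for $\lambda<i<K$, we have $W_i(z)\ge\dfrac{W(z)}{2cK}\Big(1-\dfrac{11c}K\Big)^{K-1-i}$.
\end{enumerate}
All targets have length at least $t$. So under (B3), the heavy tokens have total weight at most $2^{-t}\sum_{i\ge0}(2^{-iM}+k^{-1/2}2^{-i})\le2^{1-t}$. With \eqref{choiceM}, this gives the following.

\begin{observation}\label{heavy}
Under (B3), the heavy tokens have total value at most $\frac1{10}$. If (B1) holds too, then $\frac1{10}\le W(z)\le2$. If (B4) holds as well, then $W_i(z)=\Omega(1/k)$ for $\lambda<i<K$.
\end{observation}

Suppose that $z$ is balanced for $A$. We attach a cell to $z$ and route the tokens as follows.
\begin{enumerate}
\item By (B3), at most one token has rank $0$. If there is one, it stops at its target $w$, and we put $\omega:=2^{-|w|}\le2^{-t}$. Otherwise $\omega:=0$. There remain $(1-\omega)2^M\ge2^{M-1}$ exits.
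\item The remaining nodes create and send their tokens as prescribed.
\item The other heavy tokens are sorted by rank and dealt cyclically to the remaining exits.
\item Let $V_y$ be the value that the exit $y$ has received in Steps 2 and 3, and let $\Lambda$ be $e^{-aU}$ times the total value of the light tokens at $z$. Put
\[
\kappa_y:=\frac{1+2k^{-3}-V_y}{\Lambda}.
\]
Divide the light tokens into classes by rank and target. From a class of size $\nu$, send $\lfloor2^{-M}\kappa_y\nu\rfloor$ tokens to each remaining exit $y$, and discard the rest.
\end{enumerate}

We collect some estimates. In Step 2, an exit receives at least $s/2$ tokens of weight $2^{1-k}$. It receives at most $U$ tokens in all, each of weight at most $2^{M-k}$. Hence
\begin{equation}\label{young}
\frac1{cK}\le W_{K-1}(y)\le\frac cK.
\end{equation}
Crossing a cell lowers the rank by one, and Step 3 divides each count in (B3) by at least $2^{M-1}$, rounding up. So (B3) holds at $y$ for all $i<\lambda$. As in Observation~\ref{heavy}, we get $V_y\le\frac1{10}+e^2c/K\le\frac15$. Also $\frac45\le\Lambda\le2$, and therefore
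\begin{equation}\label{kappa}
2/5\le\kappa_y\le2.
\end{equation}
The coefficient of $1/k$ in Theorem~\ref{mainopt} arises in the next lemma.

\begin{lemma}\label{enough}
There are enough light tokens for Step 4, that is, $\sum_y2^{-M}\kappa_y\le1$.
\end{lemma}

\begin{proof}
Put $Z:=\Lambda+2^{-M}\sum_yV_y$. It suffices to show that $Z\ge1-\omega+2k^{-3}$. Below, sums over $v$ range over the remaining inner nodes of the cell, and terms containing $w$ are absent if $\omega=0$.

Crossing the cell multiplies the value of a token by $2^Me^{-aU}$. A token created at $v$ reaches its exit with value $2^Me^{-aU}\cdot2^{-|v|-k}e^{A+a\sigma(v^*)}$. Thus
\[
e^{aU}Z=\Phi_A(z)-\omega e^{a\sigma(w)}+\sum_v2^{-|v|}\,n_v2^{-k}e^{A+a\sigma(v^*)}.
\]
Summing the increments of $e^{a\sigma}$ along a uniformly random downward walk gives
\[
(1-\omega)e^{aU}+\omega e^{a\sigma(w)}=1+\sum_v2^{-|v|}e^{a\sigma(v)}(e^{an_v}-1).
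\]
Since $\Phi_A(z)\ge1$, we conclude that $e^{aU}(Z-1+\omega)\ge\sum_v2^{-|v|}\Delta_v$, where
\[
\Delta_v:=n_v2^{-k}e^{A+a\sigma(v^*)}-e^{a\sigma(v)}(e^{an_v}-1).
\]

Let $G:=e^{A-1}/(KU)$. By \eqref{choiceU}, $2^{-k}e^A\ge G(1+\frac{1+\varepsilon}k)$. The inequality $x\le e^{x-1}$, applied to $x=A(1-u/(KU))$, shows that
\begin{equation}\label{tangent}
ae^{au}\le\frac G{1-u/(KU)}\qquad\mbox{for }0\le u\le U.
\end{equation}
Let $v$ be regular. Then $\frac{n_v}{2KU}\le\frac1{2Kb}\le\frac{1+\varepsilon/2}k$, and integrating \eqref{tangent} over $[0,n_v]$ yields
\[
e^{an_v}-1\le Gn_v\Big(1+\frac{1+\varepsilon/2}k+\mathcal O(k^{-2})\Big).
\]
As $v^*=v$, it follows that $\Delta_v\ge Gn_v\,\varepsilon/(3k)$.

Let $v$ be final. Integrating \eqref{tangent} over $[\sigma(v),U]$ yields $e^{a\sigma(v)}(e^{an_v}-1)\le Gn_vK/(K-1)$. Hence $\Delta_v\ge-Gn_v\cdot2M/k$.

The same random walk shows that $\sum_v2^{-|v|}n_v\ge(1-\omega)U$. By \eqref{finals}, the final nodes contribute at most $\vartheta U$ to this sum, so the regular nodes contribute at least $3U/4$. Altogether,
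\[
\sum_v2^{-|v|}\Delta_v\ge\frac{GU}k\Big(\frac\varepsilon4-2M\vartheta\Big)\ge\frac{\varepsilon}{8eKk}=\Omega(k^{-2}).
\]
For large $k$ this exceeds $2k^{-3}e^{aU}$.
\end{proof}

We can now describe the whole tree. It begins with $K-1-\lambda$ layers of plain cells, whose incoming tokens are all distributed as in Step 4 with $\kappa_y:=1$. These are followed by $4k^3$ \emph{main} layers, built by Steps 1--4. The first main layer uses $A=2$, and $A$ is lowered by $k^{-3}/2$ after each main layer.

\begin{lemma}\label{balanced}
Every root and every exit of a cell in a main layer is balanced for the current value of $A$. Moreover, the hypothesis of Lemma~\ref{meet} holds.
\end{lemma}

\begin{proof}
We argue by induction along the layers.

\emph{The number of tokens.} Suppose that the root of a cell holds at most $2U$ tokens. Since $\kappa_y\le2$, at most $2^{2-t}U\le s/2$ of its light tokens visit a given node of depth at least $t$ in the cell. It has no heavy tokens if the cell is plain, and $\mathcal O(k^5)\le s/2$ of them otherwise, by (B3). This is the hypothesis of Lemma~\ref{meet} for this cell. It also shows that each exit holds at most $U+s$ tokens, which gives (B2).

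\emph{The start.} Each exit of a plain cell receives new tokens of total weight $U2^{-k}$. Further plain cells preserve this weight up to rounding, which costs $\mathcal O(k^{-5})$ in total. So at a root $z$ of the first main layer there are no heavy tokens, and $W_i(z)=(1+o(1))/(eK)$ uniformly for $\lambda<i<K$. Hence
\[
\Phi_2(z)=\sum_{\lambda<i<K}W_i(z)e^{2i/K}=\frac{e^2-1}{2e}+o(1),
\]
and $(e^2-1)/(2e)=1.17\ldots$ Thus (B1), (B3) and (B4) hold at $z$.

Now let $y$ be an exit of a main cell with root $z$. Assume that $z$ and the roots of all main cells above it are balanced.

\emph{Property (B1).} Without rounding, Step 4 would give $\Phi_A(y)=1+2k^{-3}$. Rounding costs less than one token per class, a total weight of at most $2^M\sum_{i\ge\lambda}2^{-iM}=\mathcal O(k^{-5})$. Hence $1+k^{-3}\le\Phi_A(y)\le2$. Lowering $A$ multiplies each value by a factor between $e^{-k^{-3}/2}$ and $1$, so (B1) holds for the new parameter.

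Together with \eqref{kappa} and Observation~\ref{heavy}, the same bound on the rounding gives
\begin{equation}\label{transport}
(1-1/K)\,\kappa_yW_{i+1}(z)\le W_i(y)\le\kappa_yW_{i+1}(z)\qquad\mbox{for }\lambda\le i<K-1.
\end{equation}

\emph{Property (B3).} Only the case $i=\lambda$ is left. Let $z_0,\dots,z_r$ be consecutive junctions of the main layers on the path to $y$, where $1\le r\le K/2$ and $z_r=y$ is allowed. Put $\Pi:=\kappa_{z_1}\cdots\kappa_{z_r}$. By Observation~\ref{heavy}, the ranks above $\lambda+K/2$ have total weight $\Omega(1)$ at $z_0$. Their tokens are still light at $z_r$, so \eqref{transport} yields
\[
2\ge W(z_r)\ge(1-1/K)^K\,\Pi\cdot\Omega(1).
\]
Thus $\Pi=\mathcal O(1)$, with a constant that does not depend on the layer.

Follow the tokens of rank $\lambda$ at $y$ upwards until their rank is $K-1$ or a root of the first main layer is reached. There their rank has total weight at most $c/K$, by \eqref{young} or by the computation for the start. The path back to $y$ splits into at most two stretches of the kind just considered. Hence \eqref{transport} gives $W_\lambda(y)=\mathcal O(1/k)$, and $y$ holds $\mathcal O(2^{M\lambda}/k)$ tokens of rank $\lambda$.

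Let $Y:=k^{-1/2}2^{(M-1)\lambda}$. Since $M\ge20$, we have $2^\lambda\le2k^{1/4}$ and $Y\ge\frac12k^{-3/4}2^{M\lambda}$. So for large $k$, at most $Y/2$ tokens at $y$ have rank $\lambda$. At most $\lceil2^{1-M}Y\rceil\le Y/2$ have smaller rank, and (B3) follows.

\emph{Property (B4).} Observation~\ref{heavy} now gives $\frac1{10}\le W(y)\le2$. The case $i=K-1$ is then immediate from \eqref{young}. By \eqref{young} and \eqref{transport}, $W(y)\le\kappa_yW(z)+c/K$, so $\kappa_yW(z)\ge(1-10c/K)W(y)$. For $\lambda<i<K-1$, we infer from \eqref{transport} that
\[
\frac{W_i(y)}{W(y)}\ge\Big(1-\frac{11c}K\Big)\frac{W_{i+1}(z)}{W(z)}.
\]
Thus (B4) at $z$ implies (B4) at $y$.
\end{proof}

After the last main layer we have $A=0$, so the tokens at each exit have total weight at least $1$. The weights are powers of two. Taking tokens in order of decreasing weight, we therefore reach a total of exactly $1$, and we discard the others. By the converse of Kraft's inequality, there is a binary tree with two children per inner node whose leaf depths are the remaining distances of the chosen tokens. Attach this tree to the exit and send each token to its leaf, ignoring targets. No new meetings result, since the chosen tokens have already met at the parent of the exit.

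The tree is now finite, and each of its leaves has been reached by a token after exactly $k$ edges. By Lemma~\ref{meet} and \eqref{degree}, its formula is an unsatisfiable $k$-CNF formula with
\[
|\Gamma^+(C)|\le\frac{2^k}e\Big(1+\frac{1+2\varepsilon}k\Big)\qquad\mbox{for all }C.
\]

It remains to treat clause sizes not divisible by $M$. Replace every clause $C$ by $C\cup\{x_C\}$ and $C\cup\{\bar x_C\}$, where $x_C$ is a new variable. This preserves unsatisfiability, raises the clause size by one and doubles each inclusive neighbourhood. Fewer than $M$ such steps give the bound $\frac{2^k}e(1+\frac{1+3\varepsilon}k)$ for every sufficiently large $k$. As $\varepsilon$ was arbitrary, Theorem~\ref{mainopt} is proved.

\end{document}
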